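\documentclass[a4paper,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\etal}{\textit{et al.}}

\begin{document}

\title{Exact numerical method for the dipolar term of the projected Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that evaluates the nonlinear matrix elements of the dipolar projected Gross-Pitaevskii equation (PGPE) with no quadrature error, for any harmonic trap and any polarization direction. It works on the smallest grids of the approximate scheme of Blakie \etal{} We show that the error of the Gauss-Hermite rule on these grids is a surface term, fixed by sums along the grid lines, which can be restored in $O(M)$ operations for $M$ modes. Exact evaluation therefore costs asymptotically the same as the least accurate setting of that scheme: $O(M^{4/3})$ operations with matrix products, or $O(M\log^2M)$ with fast polynomial transforms. We prove that no modified interaction potential is exact until the momentum grid is essentially doubled in every direction. We also bound the amplification of rounding errors, and show that the angular momentum about a symmetry axis of the trap obeys its Ehrenfest relation with no projector correction.
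\end{abstract}

\maketitle

\section{Introduction}

Dipolar Bose gases are now studied in regimes where thermal fluctuations matter \cite{Chomaz}. The c-field method \cite{cfield} describes such regimes through the projected Gross-Pitaevskii equation (PGPE), which evolves the $M$ trap modes below an energy cutoff. All of these modes are appreciably occupied, and the cutoff is set by the physics. A numerical method must therefore be accurate for the highest modes, and cannot gain accuracy by adding more.

For contact interactions, Gauss-Hermite quadrature gives the nonlinear term exactly in $O(M^{4/3})$ operations \cite{Dion,Blakie08}. Blakie \etal{} \cite{Blakie09} reached the same scaling for dipolar interactions by adding a quadrature in momentum space, an approach later used for the stochastic PGPE \cite{Rooney}. This quadrature is approximate because the interaction is discontinuous at zero momentum. They reduced the error by truncating the interaction \cite{Ronen} and enlarging the grid, but convergence remained slow for high modes. In their propagation test the angular momentum $L_z$, which should be constant, changed by $4.8\%$ in one unit of time on the smallest grid, and by $0.5\%$ with 40 more points in each direction.

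Much better solvers have since been developed for uniform grids, based on nonuniform Fourier transforms \cite{Jiang}, Gaussian sums \cite{Exl}, truncated kernels \cite{Vico,ATKM} and moment matching \cite{Liu}. They converge rapidly as the grid is refined and extended, but they do not give oscillator matrix elements exactly. The exact methods known to us scale worse than $M^{4/3}$. Exact tensor hypercontraction \cite{Parrish} uses a dense matrix between grid points and costs $O(M^2)$. Writing the kernel as a sum of Gaussians \cite{HFODD} becomes exact with a rule of the Rys type \cite{Rys}. This takes of order $M^{1/3}$ separable terms, and so costs $O(M^{5/3})$.

In this paper we show that the dipolar term can be made exact on the smallest grids of Ref.~\cite{Blakie09} at an extra cost of only $O(M)$. The idea of repairing a Poisson solver with charges on the walls of a box is due to Lackner and James \cite{Lackner,James}, and a position space surface term has been used to approximate Coulomb matrix elements in an oscillator basis \cite{DD}. Here the box lies in the space of oscillator quantum numbers. What is new is an exact identity for the Gauss-Hermite error in terms of charges on that box, and an exact linear-time method for their interaction.

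Section~\ref{sec:form} sets out the dipolar PGPE, and Sec.~\ref{sec:review} reviews the quadrature algorithm. In Sec.~\ref{sec:exact} we derive the surface term and the exact algorithm. In Sec.~\ref{sec:acc} we determine when a modified potential can be exact, and examine rounding errors and angular momentum. All results are analytic, and no simulations are reported.

\section{Formalism: Dipolar PGPE}\label{sec:form}

In oscillator units the single particle Hamiltonian is
\begin{equation}
H_0=-\tfrac12\nabla^2+\tfrac12\sum_{j=1}^3\lambda_j^2x_j^2 ,
\end{equation}
with arbitrary $\lambda_j>0$. Let $\mathcal P$ project onto its eigenstates of energy at most $\epsilon_{\rm cut}$. The c-field $\psi=\mathcal P\psi$ obeys
\begin{equation}
\ii\,\partial_t\psi=H_0\psi+\mathcal P\{[C\rho+\Phi]\psi\},\label{pgpe}
\end{equation}
where $\rho=|\psi|^2$ and $\Phi=V_D*\rho$. For dipoles along the unit vector $\e$, the Fourier transform of $V_D$ is
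\begin{equation}
\tilde V_D(\kk)=4\pi D\left[\frac{(\e\cdot\kk)^2}{|\kk|^2}-\frac13\right].
\end{equation}
The constants $C$ and $D$ are the contact and dipolar strengths.

\subsection{Spectral representation}

Let $\varphi_\alpha(x)\propto H_\alpha(x)e^{-x^2/2}$ be the normalized Hermite functions. The modes and their energies are
\begin{equation}
\phi_{\sg}=\prod_j\lambda_j^{1/4}\varphi_{\sigma_j}(\sqrt{\lambda_j}\,x_j),\quad
\epsilon_{\sg}=\sum_j\lambda_j(\sigma_j+\tfrac12).
\end{equation}
With $\psi=\sum c_{\sg}\phi_{\sg}$, Eq.~(\ref{pgpe}) becomes $\ii\dot c_{\sg}=\epsilon_{\sg}c_{\sg}+G_{\sg}$. Our task is to compute the $M$ matrix elements
\begin{equation}
G_{\sg}=\int d^3x\,\phi_{\sg}[C\rho+\Phi]\psi .
\end{equation}

Suppose that $\sigma_j$ takes the values $0,\dots,M_j-1$ below the cutoff, and define
\begin{equation}
n_j=2M_j,\qquad n=\max_jn_j,\qquad \kappa=\frac{\lambda_{\max}}{\lambda_{\min}}.
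\end{equation}
Every $\sg$ with all $\sigma_j\le(M_j-1)/3$ lies below the cutoff, so $M\le M_1M_2M_3\le27M$. Also $M_j/M_l\le\kappa+1$. For a given trap each $n_j$ is therefore of order $M^{1/3}$.

\subsection{Scaled variables}

Put $\xi_j=\sqrt{2\lambda_j}\,x_j$ and $J=\prod_j\sqrt{2\lambda_j}$. A product of two modes is $e^{-|\bxi|^2/2}$ times a polynomial of degree at most $n_j-2$ in $\xi_j$. We call the space of such functions $\mathcal X$. The larger space with degrees up to $n_j-1$ is called $\mathcal Y$.

A hat denotes the unitary Fourier transform in $\bxi$, with conjugate variable $\p$. Since $\hat\varphi_\alpha=(-\ii)^\alpha\varphi_\alpha$, it preserves both spaces. In these variables $(\e\cdot\kk)^2/|\kk|^2$ becomes
\begin{equation}
K(\p)=\frac{(\bb\cdot\p)^2}{q(\p)},\qquad q(\p)=\sum_j\lambda_jp_j^2,
\end{equation}
where $b_j=\sqrt{\lambda_j}\,e_j$ and $0\le K\le1$.

Both $\rho$ and $g_{\sg}=\phi_{\sg}\psi^*$ belong to $\mathcal X$. With inner products taken in the scaled variables, Parseval's theorem gives
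\begin{align}
JG_{\sg}&=\left(C-\tfrac{4\pi}{3}D\right)\langle g_{\sg},\rho\rangle+4\pi D\,B(g_{\sg},\rho),\label{GB}\\
B(g,\rho)&=\int d^3p\,\hat g^*(\p)K(\p)\hat\rho(\p).\label{B}
\end{align}
This is the usual splitting into a contact part and a Poisson part \cite{Bao}.

\section{Review of the quadrature algorithm}\label{sec:review}

The $N$-point Gauss-Hermite rule has as nodes the zeros $z_i$ of $\varphi_N$. With the Gaussian factor absorbed, its weights are $1/[N\varphi_{N-1}(z_i)^2]$. It integrates exactly any product of two functions in the span of $\varphi_0,\dots,\varphi_{N-1}$ \cite{Szego}.

This span contains the cardinal functions \cite{Baye}
\begin{equation}
\ell_i(p)=\frac{\varphi_N(p)}{\sqrt2\,(p-z_i)}.\label{card}
\end{equation}
They vanish at the other nodes, and $\ell_i(z_i)=\sqrt N\varphi_{N-1}(z_i)$ because $\varphi_N'=\sqrt{2N}\varphi_{N-1}-p\varphi_N$. The rule then shows that they form an orthonormal basis of the span.

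We use the reference grids of Ref.~\cite{Blakie09}, which are the smallest considered there. The position grid $\bxi_{\bs}$ has $n_j-1$ points in direction $j$, with product weights $w_{\bs}$. It gives the first term of Eq.~(\ref{GB}) exactly.

The momentum grid $\p_{\bt}=(z_{t_1},z_{t_2},z_{t_3})$ has $n_j$ points in direction $j$. From now on any $z_i$ or $\ell_i$ belonging to direction $j$ is understood to have $N=n_j$. As $n_j$ is even, no $z_i$ vanishes. The products $\ell_{\bt}(\p)=\prod_j\ell_{t_j}(p_j)$ are an orthonormal basis of $\mathcal Y$, and any $F\in\mathcal Y$ can be written
\begin{equation}
F=\sum_{\bt}F_{\bt}\ell_{\bt},\qquad F_{\bt}=\frac{F(\p_{\bt})}{\ell_{\bt}(\p_{\bt})}.\label{coef}
\end{equation}

For $f\in\mathcal X$, the coefficients $\hat f_{\bt}$ are obtained from the samples $\sqrt{w_{\bs}}f(\bxi_{\bs})$ by an isometry $W$. It is the tensor product of the three matrices
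\begin{equation}
W^{(j)}_{ts}=\sum_{\alpha=0}^{n_j-2}\frac{\varphi_\alpha(z_t)}{\ell_t(z_t)}(-\ii)^\alpha\varphi_\alpha(\xi_s)\sqrt{w_s},
\end{equation}
and applying it takes of order $n_1n_2n_3\,n$ operations.

In our notation the approximation of Ref.~\cite{Blakie09} is
\begin{equation}
B(g,\rho)\approx\sum_{\bt}\hat g_{\bt}^*\,K(\p_{\bt})\,\hat\rho_{\bt},\label{old}
\end{equation}
optionally with a truncated interaction in place of $K$ and with more momentum points.

\section{Exact calculation of the dipolar term}\label{sec:exact}

\subsection{The quadrature error as a surface term}

For each direction define
\begin{equation}
\eta_0(p)=\frac{p\,\varphi_N(p)}{\sqrt2},\qquad\eta_1(p)=\frac{\varphi_N(p)}{\sqrt2},
\end{equation}
again with $N=n_j$. Equation~(\ref{card}) says that $(p-z_i)\ell_i=\eta_1$. Multiplying by $p+z_i$ gives
\begin{equation}
(p^2-z_i^2)\,\ell_i=\eta_0+z_i\eta_1.\label{key}
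\end{equation}
Since $\varphi_N$ is orthogonal to $\ell_i$, we also have
\begin{equation}
\langle\eta_1,\ell_i\rangle=0,\quad
\langle\eta_0,\ell_i\rangle=\langle\eta_1,(p-z_i)\ell_i\rangle=\tfrac12.\label{overlap}
\end{equation}

The grid lines parallel to axis $j$ are labelled by the two remaining indices, $\tau=(t_l)_{l\ne j}$. To each line we attach two \textit{face functions},
\begin{equation}
\Theta_{ja\tau}(\p)=\sqrt{\lambda_j}\,\eta_a(p_j)\prod_{l\ne j}\ell_{t_l}(p_l),\quad a=0,1.
\end{equation}
There are $2(n_1n_2+n_2n_3+n_3n_1)$ of them, and we abbreviate their labels as $A=(j,a,\tau)$.

Now take any $F\in\mathcal Y$. Write $q_{\bt}=q(\p_{\bt})>0$, and set
\begin{equation}
u=\sum_{\bt}u_{\bt}\ell_{\bt},\qquad u_{\bt}=F_{\bt}/q_{\bt}.
\end{equation}
This is the grid solution of the Poisson equation $qu=F$. Applying Eq.~(\ref{key}) in each direction gives its residual exactly:
\begin{gather}
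qu=F+r,\qquad r=\sum_AQ_A\Theta_A,\label{resid}\\
Q_{ja\tau}=\sqrt{\lambda_j}\sum_{t_j}(z_{t_j})^a\,u_{\bt}.\label{charge}
\end{gather}
The \textit{face charges} $Q_A$ are simply sums along grid lines. By Eq.~(\ref{overlap}) and the orthonormality of the $\ell_i$,
\begin{equation}
\langle\Theta_{ja\tau},u\rangle=\tfrac12\delta_{a0}\,Q_{ja\tau}.\label{half}
\end{equation}

Let $F'\in\mathcal Y$ be a second function, with corresponding $u'$, $r'$ and $Q'$. Using Eq.~(\ref{resid}) first for $F'$ and then for $F$, we find for $\p\ne\mathbf 0$ that
\begin{equation}
\frac{F'^*F}{q}=u'^*F-r'^*u+\frac{r'^*r}{q}.
\end{equation}
Every term is integrable, because $1/q$ is locally integrable in three dimensions. The first term integrates to the Gauss-Hermite sum, and the second is given by Eq.~(\ref{half}). Hence
\begin{equation}
\int d^3p\,\frac{F'^*F}{q}=\sum_{\bt}\frac{F_{\bt}'^*F_{\bt}}{q_{\bt}}+Q'^\dagger\left(\Gamma-\tfrac12\Pi\right)Q,\label{identity}
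\end{equation}
where $\Pi$ is the diagonal matrix with entries $\delta_{a0}$, and
\begin{equation}
\Gamma_{AA'}=\int d^3p\,\frac{\Theta_A\Theta_{A'}}{q}.
\end{equation}

To treat the dipolar term we choose $F=(\bb\cdot\p)\hat\rho$ and $F'=(\bb\cdot\p)\hat g$. Multiplication by $\bb\cdot\p$ raises each degree by at most one, so it maps $\mathcal X$ into $\mathcal Y$. The reference grid is thus just large enough for Eq.~(\ref{identity}) to apply. By Eq.~(\ref{coef}), $F_{\bt}=(\bb\cdot\p_{\bt})\hat\rho_{\bt}$. We conclude that for all $g,\rho\in\mathcal X$,
\begin{gather}
B(g,\rho)=\sum_{\bt,\bt'}\hat g_{\bt}^*\,T_{\bt\bt'}\,\hat\rho_{\bt'},\label{exactB}\\
T={\rm diag}\,[K(\p_{\bt})]+S^{T}\left(\Gamma-\tfrac12\Pi\right)S,\label{T}
\end{gather}
where $S$ forms the face charges,
\begin{equation}
(S\nu)_{ja\tau}=\sqrt{\lambda_j}\sum_{t_j}(z_{t_j})^a\,\frac{\bb\cdot\p_{\bt}}{q_{\bt}}\,\nu_{\bt}.\label{S}
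\end{equation}
The second term of Eq.~(\ref{T}) is precisely what Eq.~(\ref{old}) omits.

\subsection{Interaction between the faces}\label{sec:faces}

The matrix $\Gamma$ has of order $n^4$ entries, so applying it directly would cost as much as $W$. We avoid this by noting that any two faces share a tangential direction.

Consider the block $\Gamma^{jj'}$ that couples faces $j$ and $j'$, including the case $j=j'$. Choose a direction $m\notin\{j,j'\}$, and let $\p_\perp$ denote the two coordinates other than $p_m$. The face functions factorize as
\begin{equation}
\Theta_{ja\tau}(\p)=\theta_{jI}(\p_\perp)\,\ell_i(p_m),
\end{equation}
and likewise for $j'$. Here $i=t_m$, and $I$ collects $a$ and the other index in $\tau$, so $I$ takes at most $2n$ values.

The product $\ell_i\ell_{i'}$ is $e^{-p^2}$ times a polynomial of degree $2n_m-2$. Functions of this form are determined by their values at the $2n_m-1$ zeros $y_\mu$ of $\varphi_{2n_m-1}(\sqrt2y)$. Therefore
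\begin{gather}
\ell_i(p)\ell_{i'}(p)=\sum_\mu E_{\mu i}E_{\mu i'}L_\mu(p),\quad E_{\mu i}=\ell_i(y_\mu),\\
L_\mu(p)=e^{y_\mu^2-p^2}\prod_{\mu'\ne\mu}\frac{p-y_{\mu'}}{y_\mu-y_{\mu'}}.\label{L}
\end{gather}
This product expansion is the one used in Ref.~\cite{Parrish}, applied here along a single direction of the surface. Inserting it into $\Gamma$ gives
\begin{gather}
\Gamma^{jj'}_{Ii,I'i'}=\sum_\mu E_{\mu i}\,Z^\mu_{II'}\,E_{\mu i'},\label{factor}\\
Z^\mu_{II'}=\int d^3p\,\frac{\theta_{jI}(\p_\perp)\theta_{j'I'}(\p_\perp)L_\mu(p_m)}{q(\p)}.\label{Z}
\end{gather}

The block can now be applied in three stages:
\begin{enumerate}
\item Apply $E$ to the index $i'$, for each $I'$.
\item Apply the matrix $Z^\mu$ to the index $I'$, for each $\mu$.
\item Apply $E^T$ to the index $\mu$, for each $I$.
\end{enumerate}
These take at most $4n^3$, $8n^3$ and $4n^3$ multiplications. The tables $Z$ hold $O(n^3)$ real numbers and depend only on the trap and the cutoff. Appendix~\ref{app:tables} expresses them as finite sums.

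\subsection{Exact dipolar algorithm summary}

Let $U_{\bs\sg}$ be the value of $\phi_{\sg}$ at the grid point $\bxi_{\bs}$. The algorithm is as follows.
\begin{itemize}
\item[Step 1:] Compute $\psi_{\bs}=\sum_{\sg}U_{\bs\sg}c_{\sg}$ and $\rho_{\bs}=|\psi_{\bs}|^2$.
\item[Step 2a:] Apply $W$ to $\sqrt{w_{\bs}}\rho_{\bs}$ to obtain $\hat\rho_{\bt}$.
\item[Step 2b:] Form the charges $Q=S\hat\rho$ by Eq.~(\ref{S}).
\item[Step 2c:] Compute $Y=(\Gamma-\frac12\Pi)Q$, using Eq.~(\ref{factor}) for each of the nine blocks.
\item[Step 2d:] Set $f_{\bt}=K(\p_{\bt})\hat\rho_{\bt}+(S^TY)_{\bt}$.
\item[Step 2e:] Set $\Phi_{\bs}=4\pi D[w_{\bs}^{-1/2}(W^\dagger f)_{\bs}-\rho_{\bs}/3]$.
\item[Step 3:] Return
$G_{\sg}=J^{-1}\sum_{\bs}w_{\bs}U_{\bs\sg}(C\rho_{\bs}+\Phi_{\bs})\psi_{\bs}$.
\end{itemize}
By Eq.~(\ref{exactB}),
\begin{equation}
B(g_{\sg},\rho)=\sum_{\bs}\sqrt{w_{\bs}}\,U_{\bs\sg}\psi_{\bs}(W^\dagger f)_{\bs},
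\end{equation}
so step 3 reproduces Eq.~(\ref{GB}). The numbers $\Phi_{\bs}$ sample the projection of $\Phi$ onto $\mathcal X$, which is all of $\Phi$ that the PGPE uses. Deleting the terms in $Q$ and $Y$ recovers the algorithm of Ref.~\cite{Blakie09} with the bare interaction.

The nine blocks take at most $144n^3$ multiplications, and steps 2b--2d together take fewer than $160n^3$. When the $n_j$ differ, the same count gives
\begin{equation}
O\Big(n_1n_2n_3+\sum_{l\ne m}n_l^2n_m\Big)
\end{equation}
for both work and storage. This is a fraction $O(1/\min_jn_j)$ of the cost of $W$, with a constant independent of the trap. We have established our main result.

\medskip
\noindent\textit{For every harmonic trap, polarization direction, cutoff and c-field, steps 1--3 return all the matrix elements $G_{\sg}$ exactly. For a given trap they need $O(M)$ operations and $O(M)$ stored numbers beyond the approximate algorithm on its reference grids. The ratio of the two costs is $1+O(M^{-1/3})$.}
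\medskip

Here ``exactly'' has the same meaning as for the contact term. Given the stored nodes, weights and tables, the only error is rounding.

The test problem of Ref.~\cite{Blakie09} has $M=2024$ and $n_j=44$. For it, steps 2a--2e amount to about $3.5\times10^7$ multiplications. The two Fourier transforms on the 84-point grid of their most accurate tabulated runs amount to about $9\times10^7$. Neither count makes use of symmetry.

\subsection{Use of fast transformations}

Only $U$, $W$ and their adjoints cost more than $O(M)$. Driscoll, Healy and Rockmore \cite{DHR} showed that, for orthogonal polynomials $P_0,\dots,P_{N-1}$ and any $N$ points $z_i$, the matrix $[P_\alpha(z_i)]$ can be applied in $O(N\log^2N)$ operations after precomputation. The same holds for its transpose \cite{BLS}.

After padding with zeros, each one-dimensional factor of $U$ or $W$ is a product of diagonal matrices and at most two such matrices. Each factor acts on $O(n^2)$ grid lines. All the $G_{\sg}$ can therefore be computed exactly in
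\begin{equation}
O(n^3\log^2n)=O(M\log^2M)
\end{equation}
arithmetic operations.

This count refers to exact arithmetic. In floating point, fixed precision transforms such as those of Ref.~\cite{Tygert} would be the natural choice. The rounding analysis below concerns ordinary matrix products.

\section{Accuracy of approach}\label{sec:acc}

\subsection{Limits of a corrected interaction}\label{sec:limit}

One might hope to avoid the surface term through a better choice of corrected potential. We now determine when this is possible.

Take $\e$ along the third axis, as in Ref.~\cite{Blakie09}, and use a Gauss-Hermite grid in $\p$ with $N_j\ge2$ points in direction $j$. Every corrected potential, with any truncation shape or radius, amounts to a choice of weights $\omega_{\bt}$. The dipolar energy is exact if
\begin{equation}
\sum_{\bt}\omega_{\bt}|\hat\rho(\p_{\bt})|^2=\int d^3p\,\left(K-\tfrac13\right)|\hat\rho|^2.\label{diag}
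\end{equation}

\medskip
\noindent\textit{Weights satisfying Eq.~(\ref{diag}) for all c-fields exist if and only if $N_j\ge4M_j-3$ in every direction.}
\medskip

For sufficiency, note that $e^{|\p|^2}|\hat\rho|^2$ is a polynomial of degree at most $4M_j-4$ in $p_j$. Lagrange interpolation on the grid reproduces it, and integrating the interpolant gives the weights. This works for any kernel with finite Gaussian moments, and can be viewed as a momentum space form of Ref.~\cite{Parrish}.

For necessity, suppose that $N=N_j\le4M_j-4$ for some $j$. Consider fields that are excited only along direction $j$. Since $\rho$ is real, $|\hat\rho|^2=h(p_j)e^{-|\p|^2}$ with $h$ an even polynomial.

For the single mode $\sigma_j=\alpha$ we have $\hat\rho=R_\alpha(p_j)e^{-|\p|^2/2}$, where $R_\alpha$ is real and of degree exactly $2\alpha$. Adding $\ii\gamma$ times the next mode, with $\gamma$ real, gives $h=(R_\alpha+\gamma^2R_{\alpha+1})^2$. Normalization plays no role, because Eq.~(\ref{diag}) is homogeneous in $\psi$. The linear span of the possible $h$ therefore contains $R_\alpha^2$ and $R_\alpha R_{\alpha+1}$, whose degrees run through $0,2,\dots,4M_j-4$. By linearity, Eq.~(\ref{diag}) must hold for every even polynomial $h$ up to that degree.

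Choose $h=H_N(p)$ for even $N$, and $h=pH_N(p)$ for odd $N$. The left side of Eq.~(\ref{diag}) then vanishes. To evaluate the right side, let
\begin{equation}
I_N(\zeta)=\int dp\,h(p)\,e^{-(1+\zeta)p^2}.
\end{equation}
For even $N$ the Hermite generating function gives
\begin{equation}
I_N(\zeta)=\frac{N!}{(N/2)!}\sqrt{\frac{\pi}{1+\zeta}}\left(\frac{-\zeta}{1+\zeta}\right)^{N/2}.
\end{equation}
For odd $N\ge3$, integration by parts gives $I_N=NI_{N-1}/(1+\zeta)$. In both cases $I_N(0)=0$, so constants in the kernel do not contribute. In both cases $I_N(\zeta)$ is also nonzero and of fixed sign for $\zeta>0$.

If $j\ne3$, then $K=\beta/q$ with $\beta=\lambda_3p_3^2$. If $j=3$, then $K=1-\beta/q$ with $\beta=\lambda_1p_1^2+\lambda_2p_2^2$. Either way $\beta$ is nonnegative and independent of $p_j$. Using $1/q=\int_0^\infty d\zeta\,e^{-\zeta q}$, the right side of Eq.~(\ref{diag}) becomes
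\begin{equation}
\pm\int_0^\infty d\zeta\,I_N(\lambda_j\zeta)\int d^2p\;\beta\prod_{l\ne j}e^{-(1+\lambda_l\zeta)p_l^2}.
\end{equation}
This is nonzero, which contradicts Eq.~(\ref{diag}).

For large $M_j$, an exact corrected potential thus needs about eight times as many momentum points as our algorithm. With equal $n_j$, its two Fourier transforms cost about $2(2+4+8)n^4=28n^4$ multiplications. The corresponding cost of our algorithm is $6n^4+O(n^3)$.

\subsection{Rounding errors}\label{sec:round}

An exact formula is of little use if it relies on exponentially large cancellations. To exclude this, let $S_j$ be the part of $S$ that belongs to face $j$. Appendix~\ref{app:norms} proves the spectral norm bounds
\begin{equation}
\|S_j\|^2\le3n,\quad\|E\|^2\le2.32\sqrt n,\quad\|Z^\mu\|\le\pi\kappa\sqrt{3n}.\label{norms}
\end{equation}
Each block of $S^T\Gamma S$ is applied as a chain $S_j^TE^TZES_{j'}$, and the product of the five norms is at most $38\kappa n^2$. The term in $\Pi$ has norm $O(n)$, and both $W$ and the diagonal part of $T$ have norm at most one.

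Suppose that each stage, a matrix $X$ acting on a vector $v$, is computed with error at most $\delta\|X\|\|v\|$, where $\delta\le1$. Summing the contributions of the stages shows that $W^\dagger TW$ is applied with error $O(\kappa n^2\delta)$ times the norm of the input.

Every stage consists of products with matrices of dimension $O(n)$. With tables stored to machine precision $\varepsilon$, the standard bound for such products \cite{Higham} gives $\delta=O(n^{3/2}\varepsilon)$. At most $O(\log\kappa n)$ digits are therefore lost.

\subsection{Angular momentum evolution}

Since the $G_{\sg}$ are exact, the computed amplitudes obey the PGPE itself, up to time stepping and rounding errors. Reference~\cite{Blakie09} derived Ehrenfest relations for the angular momentum in an isotropic trap without the projector, and left the size of the projector terms open. We show that these terms vanish.

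Let the trap be symmetric about the unit vector $\bv$, and put $L_{\bv}=-\ii(\bv\times\x)\cdot\nabla$. This operator commutes with $H_0$, and hence with $\mathcal P$. Thus $\mathcal PL_{\bv}\psi=L_{\bv}\psi$, and the projector drops out of
\begin{align}
\frac{d\langle L_{\bv}\rangle}{dt}&=2\,{\rm Im}\int d^3x\,(L_{\bv}\psi)^*\,\mathcal P\{[C\rho+\Phi]\psi\}\nonumber\\
&=\int d^3x\,[C\rho+\Phi]\,(\bv\times\x)\cdot\nabla\rho .
\end{align}
The contact part is a total derivative. For the rest, let $\tilde\rho(\kk)=\int d^3x\,e^{-\ii\kk\cdot\x}\rho$. Rotations commute with the Fourier transform, so integrating by parts in the angle about $\bv$ gives
\begin{align}
\frac{d\langle L_{\bv}\rangle}{dt}&=-\frac12\int\frac{d^3k}{(2\pi)^3}|\tilde\rho|^2(\bv\times\kk)\cdot\nabla_{\kk}\tilde V_D\nonumber\\
&=-4\pi D\int\frac{d^3k}{(2\pi)^3}|\tilde\rho|^2\,\frac{(\e\cdot\kk)\,\bv\cdot(\kk\times\e)}{|\kk|^2}.
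\end{align}
Apart from the Fourier normalization, these are the relations of Ref.~\cite{Blakie09}. They hold at every cutoff.

For $\bv=\e$ the right side is zero, so our algorithm has no quadrature drift in the angular momentum about the polarization axis. Gauss-Legendre Runge-Kutta methods preserve all quadratic invariants \cite{Cooper}. With such an integrator, both this angular momentum and the norm are conserved at every step, up to rounding and the tolerance of the implicit solve.

\section{Conclusions}

The Gauss-Hermite error in the dipolar PGPE is a surface term that can be computed exactly in linear time. Including it puts the dipolar interaction on the same footing as the contact interaction. The matrix elements are exact for every mode up to the cutoff, and there is no truncation radius or grid size to tune. The grids are smaller than any exact corrected potential would allow.

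Equation~(\ref{identity}) holds for all $F,F'\in\mathcal Y$. The same tables therefore give exact matrix elements of the Coulomb kernel, and of the kernels $k_jk_l/|\kk|^2$ that occur in spinor gases. The identity does not cover the kernel $1/|\kk|$ of the stochastic PGPE \cite{Rooney}, for which the larger grid of Sec.~\ref{sec:limit} is exact. Our cost comparisons are operation counts, and timings of an implementation remain to be measured.

\appendix

\section{Analytic evaluation of the face tables}\label{app:tables}

Write $1/q=\int_0^\infty d\zeta\,e^{-\zeta q}$ in Eq.~(\ref{Z}), and define
\begin{equation}
[f]_j=\int dp\,f(p)\,e^{-\zeta\lambda_jp^2}.
\end{equation}
Up to a relabelling of the axes there are two cases, both with $m=3$. Let $I=(a,t)$ and $I'=(a',t')$. For $j=j'=1$,
\begin{equation}
Z^\mu_{II'}=\lambda_1\int_0^\infty d\zeta\,[\eta_a\eta_{a'}]_1\,[\ell_t\ell_{t'}]_2\,[L_\mu]_3 .
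\end{equation}
For $j=1$ and $j'=2$,
\begin{equation}
Z^\mu_{II'}=\sqrt{\lambda_1\lambda_2}\int_0^\infty d\zeta\,[\eta_a\ell_{t'}]_1\,[\ell_t\eta_{a'}]_2\,[L_\mu]_3 .
\end{equation}

Each function inside $[\,\cdot\,]_j$ is $e^{-p^2}$ times a polynomial of degree at most $2n_j+2$. After rescaling $p$ by $\sqrt{1+\lambda_j\zeta}$, the bracket is given exactly by the $(n_j+2)$-point Gauss-Hermite rule. As a function of $\zeta$ it is a linear combination of the powers $(1+\lambda_j\zeta)^{-d-1/2}$ with $d=0,\dots,n_j+1$.

Substitute $\zeta=v/(1-v)$ and put $\Lambda_j=1-v+\lambda_jv$. Then
\begin{equation}
(1+\lambda_j\zeta)^{-d-1/2}=\frac{(1-v)^{1/2}}{\Lambda_j^{\,n_j+3/2}}\,(1-v)^d\Lambda_j^{\,n_j+1-d}.
\end{equation}
Since $d\zeta=dv/(1-v)^2$, every table entry is the integral over $0<v<1$ of a polynomial of degree at most $n_1+n_2+n_3+3$ against the weight
\begin{equation}
\Omega(v)=(1-v)^{-1/2}\prod_j\Lambda_j^{-n_j-3/2}.
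\end{equation}
This weight is positive and integrable. Its Gauss rule with $M_1+M_2+M_3+2$ nodes therefore gives all the entries exactly. This is an anisotropic version of Rys quadrature \cite{Rys}.

When all $\lambda_j=1$ the rule is Gauss-Jacobi. In general its nodes and weights are computed once, to working precision, by standard methods \cite{Gautschi}. At each node there are $O(n^2)$ brackets, each costing $O(n)$ operations, and $O(n^3)$ entries to update. Given the rule, the tables thus cost $O(n^4)$ operations, the same order as one application of $W$.

\section{Norm bounds}\label{app:norms}

Here we prove Eq.~(\ref{norms}). We use the fact that $\|f'\|^2\le(2N-1)\|f\|^2$ for $f$ in the span of $\varphi_0,\dots,\varphi_{N-1}$, which follows from the oscillator energy.

\textit{Line sums.} We have $|\bb\cdot\p_{\bt}|\le\sqrt{q_{\bt}}$ and $\sqrt{\lambda_j}|z_{t_j}|\le\sqrt{q_{\bt}}$. Each coefficient in Eq.~(\ref{S}) is therefore at most $|z_{t_j}|^{a-1}$ in magnitude. Different lines of one face involve disjoint grid points, so
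\begin{equation}
\|S_j\|^2\le\sum_i(z_i^{-2}+1).
\end{equation}
For even $N$, Hermite's equation gives $H_N(p)/H_N(0)=1-Np^2+\cdots$. Comparing with $\prod_{z_i>0}(1-p^2/z_i^2)$ shows that $\sum_iz_i^{-2}=2N$. Hence $\|S_j\|^2\le3n_j$.

\textit{Resampling.} Sturm comparison shows that the zeros of $\varphi_N$ are at least $\pi/\sqrt{2N+1}$ apart. The $y_\mu$ are therefore at least $\Delta=\pi/\sqrt{8n}$ apart. On the interval of length $\Delta$ centred at $y_\mu$, Gallagher's inequality \cite{Gallagher} reads
\begin{equation}
|f(y_\mu)|^2\le\frac1\Delta\int|f|^2+\int|f||f'|.
\end{equation}
Take $f=\sum_ic_i\ell_i$ and sum over these disjoint intervals. This gives
\begin{equation}
\|E\|^2\le\Delta^{-1}+\sqrt{2n}<2.32\sqrt n .
\end{equation}

\textit{Tables.} We first show that $|L_\mu|\le1$, by Stieltjes' argument \cite{Szego}. For $N=2n_m-1$ real points, consider
\begin{equation}
\mathcal D=\prod_{\mu<\mu'}|y_\mu-y_{\mu'}|\prod_\mu e^{-y_\mu^2}.
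\end{equation}
This attains its maximum at distinct points, which satisfy $\sum_{\mu'\ne\mu}(y_\mu-y_{\mu'})^{-1}=2y_\mu$. The polynomial $P$ with these zeros then obeys $P''-4yP'+4NP=0$, so $P\propto H_N(\sqrt2y)$. The maximizing points are thus our nodes. By Eq.~(\ref{L}), $|L_\mu(p)|$ is the factor by which $\mathcal D$ changes when $y_\mu$ is moved to $p$, so it is at most one.

It follows that
\begin{equation}
\int dp_m\frac{|L_\mu(p_m)|}{q}\le\frac{\pi}{\lambda_{\min}|\p_\perp|}.\label{line}
\end{equation}
For a coefficient vector $c=(c_0,c_1)$, split according to $a$, let $f=\sum_Ic_I\theta_{jI}$. If $l$ is the direction other than $j$ and $m$, then
\begin{gather}
f=\sqrt{\lambda_j/2}\,(p_jf_0+f_1),\\
f_a=\varphi_{n_j}(p_j)\sum_tc_{at}\ell_t(p_l),\qquad\|f_a\|=\|c_a\|.
\end{gather}
In $\int d^2p\,|f|^2/|\p_\perp|$ the cross term is odd in $p_j$ and vanishes. The other two terms satisfy
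\begin{align}
\int d^2p\,\frac{p_j^2|f_0|^2}{|\p_\perp|}&\le\int d^2p\,|p_j||f_0|^2\le\sqrt{n+\tfrac12}\,\|c_0\|^2,\\
\int d^2p\,\frac{|f_1|^2}{|\p_\perp|}&\le2\|f_1\|\|\nabla f_1\|\le2\sqrt{3n}\,\|c_1\|^2.
\end{align}
In the second line we integrated by parts, using $1/|\p_\perp|=\nabla\cdot(\p_\perp/|\p_\perp|)$ in two dimensions, and then used
\begin{equation}
\|\nabla f_1\|^2\le\left[(n_j+\tfrac12)+(2n_l-1)\right]\|c_1\|^2.
\end{equation}
Hence $\int d^2p\,|f|^2/|\p_\perp|\le\lambda_{\max}\sqrt{3n}\,\|c\|^2$. The same bound holds for face $j'$ with a vector $c'$. Equation~(\ref{line}) and the Cauchy-Schwarz inequality now give
\begin{equation}
|c^\dagger Z^\mu c'|\le\pi\kappa\sqrt{3n}\,\|c\|\|c'\|,
\end{equation}
which is the last bound in Eq.~(\ref{norms}).

\end{document}
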